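# Sum-rate tightness of the Berger–Tung bound for Gaussian sources on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quadratic Gaussian multiterminal (MT) source coding when the sources form a Gauss–Markov tree and any number of them carry distortion constraints. We prove that the Berger–Tung (BT) sum-rate bound is tight whenever an optimal BT scheme quantizes every source at which the tree branches. This settles all non-degraded problems on all trees, where the minimum sum-rate is a sum of two-terminal rates over the edges minus point-to-point rates at the shared vertices. The full theorem also admits helpers, idle encoders and unobserved vertices, under one explicit inequality at the branch vertices. The converse holds even if the terminals interact for arbitrarily many rounds. Its core is an extension of the Courtade–Jiao extremal inequality to two terminals with further encoders between them. For general covariance matrices we obtain a sufficient condition with noise blocks of unbounded size. It shows that tightness survives every small perturbation of a strictly non-degraded tree problem.

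## I. Introduction

In MT source coding [1], [2], correlated sources are compressed by separate encoders and reconstructed by one decoder. For Gaussian sources under mean-squared error, the basic question is when Gaussian quantization followed by binning, the BT scheme, has the smallest possible sum-rate. Following Oohama [3], Wagner, Tavildar and Viswanath [4] showed that it always does for two sources. They also treated positively correlated exchangeable sources with equal distortions.

For more sources, tightness is known in the high-resolution and weak-dependence regimes [8] and under several sufficient conditions [5]–[7]. Wang, Chen and Wu [5] introduce remote sources given which the MT sources are independent. Yang, Zhang and Xiong [6] let the sources remain dependent in pairs, and propose larger blocks as the next step.

Gauss–Markov trees are a natural class in which to look for a structural answer. With a *single* distortion constraint they were solved by Tavildar, Viswanath and Wagner [9], whose result contains the CEO problem [12], [13]. To our knowledge, the literature has no corresponding result with constraints throughout the tree. The conditions of [5], [6] do not supply one (Example 1).

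This paper proves such a result. The Lagrange multipliers of the BT optimization assign a *load* to each vertex, and the load equals one at every quantized source. We show that the BT sum-rate is optimal, even among interactive protocols, whenever the load is at least one at the branch vertices.

The proof cuts the tree at all points of unit load. Pieces with load above one are handled by Fisher information arguments in the style of Stam [15]. Pieces with load below one reduce to paths whose inner encoders are idle in the BT scheme but available to a competing code. For these we prove a new extremal inequality, by regarding the path as a Brownian motion and shrinking a Brownian bridge to a point. Without inner encoders it is the inequality of Courtade and Jiao [10], [11], of which we thus obtain a short new proof.

One case on trees is not settled here: a branch vertex that is idle or unobserved and has load below one.

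Section II states the problem and recalls known results. Section III gives the extremal inequality for paths, and Section IV the main theorem. Section V derives the closed form and treats sources that are not trees. Section VI concludes. The lemmas are proved in the appendices.

## II. The quadratic Gaussian MT source coding problem and existing results

### A. The problem

Let $Y=(Y_v)_{v\in\mathcal V}$ be zero-mean Gaussian with covariance $\Sigma\succ0$. Boldface denotes a block of $n$ independent drawings. We write $Y_S$ for a subvector and $\Sigma_S$ for a principal submatrix. Logarithms are natural.

The vertices in a nonempty set $\mathcal L\subseteq\mathcal V$ are *observed* and the others are *hidden*. Encoder $j\in\mathcal L$ sends a finite-valued function of $\mathbf Y_j$. The decoder must reconstruct each $\mathbf Y_v$ with per-letter mean-squared error at most $D_v\in(0,\infty]$, asymptotically in $n$. Let $R_{sum}$ be the infimum of the achievable sum-rates. The usual MT problem is the case $\mathcal L=\mathcal V$.

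We also allow interaction. In a *protocol*, the encoders speak in a fixed order, any finite number of times. Each message is finite-valued and may depend on the speaker's source block, on private randomness and on all earlier messages. The decoder sees the transcript $W$, and the rate is $H(W)/n$. The resulting minimum rate satisfies $R^{int}_{sum}\le R_{sum}$.

A *BT scheme* is a matrix $\Lambda=\operatorname{diag}(\lambda_v)\succeq0$ with $\lambda_v=0$ for hidden $v$. It uses the test channels $U_v=\sqrt{\lambda_v}\,Y_v+Q_v$, with independent standard Gaussian $Q_v$, and has distortion matrix
$$\tilde D=\operatorname{cov}(Y|U)=(\Sigma^{-1}+\Lambda)^{-1}.$$
An encoder is *active* if $\lambda_v>0$ and *idle* otherwise.

**Lemma 1** ([1], [2]). *We have*
$$R_{sum}\le R^{BT}_{sum}\triangleq\min\Big\{\tfrac12\log\frac{|\Sigma|}{|\tilde D|}\;:\;\tilde D_{vv}\le D_v\ \text{for all }v\Big\}.\tag{1}$$

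We assume that (1) is feasible. As in [6], a problem with $\mathcal L=\mathcal V$ is *non-degraded* if an optimal BT scheme has all encoders active and meets all constraints with equality.

We call $Y$ a *tree source*, and $\Sigma$ a *tree covariance*, if the nonzero off-diagonal entries of $\Sigma^{-1}$ are the edges of a tree $(\mathcal V,\mathcal E)$. Then $\tilde D$ is a tree covariance on the same tree. Its correlation coefficients
$$\rho_{uv}\triangleq|\tilde D_{uv}|\big/\sqrt{\tilde D_{uu}\tilde D_{vv}}$$
are positive and multiply along paths.

### B. Existing results

Suppose $\mathcal L=\mathcal V$. The entrywise square of $\tilde D$ is positive definite, so there is a unique diagonal $\Pi$ for which
$$B\triangleq\tilde D-\tilde D\,\Pi\,\tilde D\tag{2}$$
has zero diagonal. When all encoders are active, the conditions of [5] and [6] ask for a matrix $\Gamma\succ0$ with
$$B\preceq\Gamma\preceq\tilde D.\tag{3}$$
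Here $\Gamma$ is the BT distortion matrix given the remote sources. In [5] it is diagonal. In [6, Corollary 1] it may have $2\times2$ blocks, on each of which $|B_{ij}|\le\sqrt{\Gamma_{ii}\Gamma_{jj}}-|\Gamma_{ij}|$.

For two separate encoders whose sources have correlation $r$, Courtade and Jiao [10] proved by a doubling argument that
$$\exp(-I_1-I_2)\ge\exp(-I_{12})\big(1-r^2+r^2\exp(-I_{12})\big),\qquad I_S\triangleq\tfrac2nI(\mathbf Y_S;W).\tag{4}$$
This yields the two-terminal sum-rate of [4]. Our proofs do not rely on the results of this subsection.

## III. Two terminals with idle encoders between them

Fix $\Sigma\succ0$ and a BT scheme $\Lambda$. We compare a code with this scheme through the *excess information*
$$\iota(S)\triangleq\frac2nI(\mathbf Y_S;W)-\log\frac{|\Sigma_S|}{|\tilde D_S|},\qquad S\subseteq\mathcal V .$$

A *product channel* is a channel with finite output alphabet of the form
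$$p(w|\mathbf y)=\prod_{v\in\mathcal V}f_v(w,\mathbf y_v).\tag{5}$$
We require each $f_v(w,\cdot)$ to be bounded, bounded away from zero, and smooth with bounded derivatives of all orders. For hidden $v$ we take $f_v\equiv1$.

The transcript of a protocol factors as in (5), by grouping the message kernels according to the speaker. To obtain the regularity, convolve each kernel with a narrow Gaussian density and mix in a small multiple of the uniform distribution. As this perturbation vanishes, $p(w|\mathbf y)$ converges almost everywhere. Since $W$ is finite-valued, all $I(\mathbf Y_S;W)$ and the error covariance of $E(\mathbf Y|W)$ converge as well. It therefore suffices to prove our inequalities for product channels.

Rather than choosing one set of remote sources, we keep track of all of them. For $0\preceq\Gamma\preceq\tilde D$, let
$$C=(I-\Gamma\Lambda)^{-1}\Gamma .$$
The inverse exists because $\Lambda\prec\tilde D^{-1}$. If $\Gamma\succ0$ then $C^{-1}=\Gamma^{-1}-\Lambda$, so the map $\Gamma\mapsto C$ is increasing and $0\preceq C\preceq\Sigma$. Write $Y=X+N$, where $X$ and $N$ are independent Gaussian vectors, $\operatorname{cov}(N)=C$, and $\mathbf X\to\mathbf Y\to W$ is a Markov chain. Then $\Gamma=\operatorname{cov}(Y|X,U)$. Define
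$$\psi(\Gamma)\triangleq\frac2nI(\mathbf Y;W|\mathbf X)-2I(Y;U|X).$$
Taking $X=0$ and $X=E(Y|Y_v)$ gives
$$\psi(\tilde D)=\iota(\mathcal V),\qquad \psi\big(\operatorname{cov}(Y|Y_v,U)\big)=\iota(\mathcal V)-\iota(v).\tag{6}$$

**Lemma 2.** *For a product channel, $\psi$ is smooth on $\{0\preceq\Gamma\preceq\tilde D\}$ and $\psi(0)=0$. Its gradient $\Delta$, defined by $d\psi=\operatorname{tr}(\Delta\,d\Gamma)$, has the following properties.*

*(a) If $\Gamma\succ0$, then $\Delta(\Gamma)=\Gamma^{-1}(\Gamma-M)\Gamma^{-1}$, where $M$ is the per-letter error covariance of $E(\mathbf Y|\mathbf X,W)$.*

*(b) If $\Gamma'\preceq\Gamma$, then $\Delta(\Gamma')\succeq\Delta(\Gamma)$.*

*(c) Let $\Gamma=\sum_k\Gamma_k$, where the $\Gamma_k$ are supported on the blocks of a partition of $\mathcal V$. Then $\Delta(\Gamma)$ is block-diagonal, its $k$th block equals that of $\Delta(\Gamma_k)$, and $\psi(\Gamma)=\sum_k\psi(\Gamma_k)$.*

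*(d) If $\Lambda z=0$, then $z^T\Delta(\Gamma)z\ge0$. If $v$ is hidden, then $\Delta_{vv}(\Gamma)=0$.*

*Proof:* See Appendix A. ∎

The next lemma is the key step.

**Lemma 3.** *Let the tree be a path $1,2,\dots,m$ with $m\ge2$, and let $\lambda_2=\dots=\lambda_{m-1}=0$. Then every product channel satisfies*
$$\iota(1)+\iota(m)\le(1+\rho_{1m}^2)\,\iota(\mathcal V).\tag{7}$$

*Proof:* See Appendix B. ∎

**Remarks:**

- The inner encoders are idle only in the BT scheme. The transcript $W$ may use all $m$ encoders.
- For $m=2$, (7) is the tangent form of (4) at the BT point. For $m=2$ and $\Lambda=0$ it is the symmetric strong data processing inequality for interactive protocols in [14].
- Part (b) of Lemma 2 restates the comparison between optimal and linear estimators used in [5], [6]. The block structure in part (c) also appears there.

## IV. Main results

### A. Definitions and preliminaries

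Let $Y$ be a tree source and $\Lambda$ a BT scheme. Given weights $\pi_v\ge0$, define the *load*
$$\eta(u)\triangleq\sum_{v\in\mathcal V}\pi_v\,\rho_{uv}^2 .$$
A vertex $u$ is a *junction* if at least three components of the tree with $u$ removed contain a vertex of positive weight. In particular, a junction has degree at least three.

The load comes from the Lagrangian of (1):
$$\frac{\partial}{\partial\lambda_j}\Big(-\log|\tilde D|+\sum_v\pi_v\log\tilde D_{vv}\Big)=\tilde D_{jj}\big(1-\eta(j)\big).$$
The Karush–Kuhn–Tucker conditions for (1) are therefore
$$\eta(j)\le1\ \text{ for } j\in\mathcal L,\ \text{ with equality if }\lambda_j>0,\tag{8}$$
$$\tilde D_{vv}\le D_v\ \text{ for } v\in\mathcal V,\ \text{ with equality if }\pi_v>0.\tag{9}$$
Raising all $\lambda_j$, $j\in\mathcal L$, decreases every $\tilde D_{vv}$ at a nonzero rate. Hence the Mangasarian–Fromovitz constraint qualification holds, and *every optimal BT scheme admits weights satisfying (8) and (9)*.

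We also need the load inside the edges. Regard the edge $uv$ as a segment of length $-\log\rho_{uv}^2$. For points $x,y$ of the resulting *metric tree*, put $\rho_{xy}^2=\exp(-\operatorname{dist}(x,y))$ and define $\eta(x)$ as before.

Any interior point of an edge can be made a hidden vertex of weight zero. Indeed, insert a Gaussian variable between $Y_u$ and $Y_v$ by factoring their correlation. As the factorization varies, its position moves continuously from $u$ to $v$. The insertion changes neither $\iota(\mathcal V)$ nor any existing $\iota(v)$.

### B. Sum-rate tightness on trees

**Theorem 1.** *Let $Y$ be a tree source. Let $\Lambda$ and $\pi\ge0$ satisfy (8) and*
$$\eta(u)\ge1\quad\text{at every junction }u.\tag{10}$$
*Then, for every $n$ and every protocol,*
$$\mathcal J\triangleq\iota(\mathcal V)-\sum_v\pi_v\,\iota(v)\ \ge\ 0.\tag{11}$$
*If (9) also holds, then*
$$R^{int}_{sum}=R_{sum}=R^{BT}_{sum}=\tfrac12\log\big(|\Sigma|/|\tilde D|\big).$$

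*Proof:* Call a tree source together with a BT scheme, weights and a product channel an *instance*. We use three lemmas, proved in Appendices C, D and E.

**Lemma 4.** *Let $z$ be a vertex with $\eta(z)=1$, and let the tree be the union of two subtrees that meet only in $z$. Then there are instances on the two subtrees, with the same loads as before, such that $\mathcal J=\mathcal J_1+\mathcal J_2$. They inherit each of (8) and (10). Apart from $z$, every vertex keeps its weight and its $\lambda_v$.*

**Lemma 5.** *If (8) holds, $\eta\le1$ at every vertex, and there is no junction, then $\mathcal J\ge0$.*

**Lemma 6.** *If (8) holds and $\eta\ge1$ on the whole metric tree, then $\mathcal J\ge0$.*

Along an edge, the load has the form $\alpha\exp(x)+\beta\exp(-x)$ with $\alpha,\beta\ge0$. It thus equals one at only finitely many points of the metric tree. Make these points vertices, and apply Lemma 4 until, in every piece, the load equals one only at leaves.

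A piece remains connected when those leaves are removed from its metric tree, so $\eta-1$ has constant sign on what remains. If the sign is positive, Lemma 6 applies. If it is negative, (10) shows that the piece has no junction, and Lemma 5 applies. Summing over the pieces proves (11).

Now suppose a protocol achieves distortions at most $D_v+\epsilon$. The Gaussian rate-distortion bound gives $\iota(v)\ge\log\big(\tilde D_{vv}/(D_v+\epsilon)\big)$. By (9) and (11),
$$\frac2nH(W)\ \ge\ \frac2nI(\mathbf Y;W)\ \ge\ \log\frac{|\Sigma|}{|\tilde D|}+\sum_{v:\,\pi_v>0}\pi_v\log\frac{D_v}{D_v+\epsilon}.$$
Letting $\epsilon\to0$ and using Lemma 1 completes the proof. ∎

By (8), condition (10) is automatic at active encoders. This gives a statement free of multipliers.

**Corollary 1.** *For a tree source, $R^{int}_{sum}=R_{sum}=R^{BT}_{sum}$ whenever some optimal BT scheme has an active encoder at every vertex of degree at least three. This holds in particular*

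1. *in every non-degraded problem;*
2. *if $D_v<\operatorname{var}(Y_v|Y_{\mathcal V\setminus\{v\}})$ at every vertex of degree at least three, whatever the other constraints are.*

*Proof:* Only the second item needs comment. If $\lambda_v=0$, then $\tilde D_{vv}\ge1/(\Sigma^{-1})_{vv}=\operatorname{var}(Y_v|Y_{\mathcal V\setminus\{v\}})$, which violates the constraint. ∎

**Remarks:**

- With a single distortion constraint there is no junction. Theorem 1 therefore contains the sum-rate parts of the CEO theorem [12], [13] and of the many-help-one theorem [9] for tree sources, as well as the two-terminal sum-rate of [4].
- For non-degraded problems without interaction, (4) may replace Lemma 3. The proof then amounts to applying (4) on each edge and using the Chow–Liu decomposition of entropy [16]. Idle encoders, hidden junctions and interaction need the further arguments given here.

• **Example 1:** many helpers and many constraints.

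Take any tree whose inner vertices have degree three, with at least one such vertex, and let $\mathcal L=\mathcal V$. Let $\tilde D$ have unit diagonal and $\rho_{uv}^2=1/2$ on every edge. Put $\Sigma^{-1}=\tilde D^{-1}-\Lambda$ for any diagonal $\Lambda$ with $0\prec\Lambda\prec\tilde D^{-1}$. Let $D_v=1$ at the leaves and $D_v\ge1$ elsewhere.

The weights $\pi_v=2/3$ at the leaves and $\pi_v=0$ elsewhere give unit load at every vertex, by (13) below. So the BT sum-rate is tight.

The conditions of [5] and [6] fail here. We have $\Pi=\operatorname{diag}(\pi_v)$. Let $v$ be an inner vertex, $\delta_v$ its coordinate vector, and $w=\tilde D^{-1}\delta_v$. Then $w^T(\tilde D-B)w=\pi_v=0$, so (3) forces $(\tilde D-\Gamma)w=0$, that is, $w=\Gamma^{-1}\delta_v$. This is impossible with blocks of size at most two, because $w$ has four nonzero entries.

• **Example 2:** a hierarchy of hidden sources.

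Take a complete $k$-ary tree of unit-variance sources in which edge correlations depend only on the level. Only the leaves are observed, and they share one distortion constraint $D<1$. Choose equal $\lambda_j$ meeting this constraint, and equal leaf weights giving unit load at the leaves.

For a vertex $c$ with parent $p$, let $\alpha$ be the part of $\eta(c)$ due to the leaves in the subtree of $c$. Let $\beta$ be the part of $\eta(p)$ due to all other leaves. Then
$$\eta(p)-\eta(c)=(1-\rho_{pc}^2)(\beta-\alpha),\qquad\beta\ge(k-1)\rho_{pc}^2\,\alpha .$$
If $(k-1)\rho_{pc}^2\ge1$ on every edge, the load is nondecreasing toward the root. Then (10) holds and the BT sum-rate is tight, at any depth.

## V. A closed form, and sources that are not trees

Throughout this section $\mathcal L=\mathcal V$.

### A. The sum-rate in closed form

Let $Y$ be a tree source with unit variances and edge correlations $r_e$, and let all $D_v$ be finite. For each edge $e=uv$, define $\rho_e\in(0,1)$ by
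$$\frac{\rho_e}{1-\rho_e^2}=\frac{|r_e|\sqrt{D_uD_v}}{1-r_e^2}.$$
Put
$$\lambda_v=\frac1{D_v}\Big(1+\sum_{e\ni v}\frac{\rho_e^2}{1-\rho_e^2}\Big)-\Big(1+\sum_{e\ni v}\frac{r_e^2}{1-r_e^2}\Big),\tag{12}$$
$$\pi_v=1-\sum_{e\ni v}\frac{\rho_e^2}{1+\rho_e^2}.\tag{13}$$

**Corollary 2.** *If all $\lambda_v$ and $\pi_v$ are nonnegative, as they are in every non-degraded problem, then*
$$R^{int}_{sum}=R_{sum}=\frac12\sum_{v\in\mathcal V}\log\frac1{D_v}+\frac12\sum_{e\in\mathcal E}\log\frac{1-r_e^2}{1-\rho_e^2}.\tag{14}$$

*Proof:* A tree correlation matrix with edge correlations $c_e$ has determinant $\prod_e(1-c_e^2)$. Its inverse has diagonal entries $1+\sum_{e\ni v}c_e^2/(1-c_e^2)$ and edge entries $-c_e/(1-c_e^2)$.

It follows that (12) is the unique diagonal $\Lambda$ for which $\tilde D$ is positive definite with diagonal $(D_v)$, and that the $\rho_e$ are the edge correlations of this $\tilde D$. The same formula with $c_e=\rho_e^2$ shows that (13) gives the row sums of the inverse of the matrix $(\rho_{uv}^2)$. So (13) is the unique weight vector with unit load at every vertex. Theorem 1 now gives (14). In a non-degraded problem, uniqueness identifies (12) and (13) with the optimal scheme and its multipliers. ∎

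Let $R_e=\frac12\log\frac{1-r_e^2}{D_uD_v(1-\rho_e^2)}$, which is the two-terminal sum-rate expression of [4] for the pair $e=uv$. Then (14) reads
$$R_{sum}=\sum_{e\in\mathcal E}R_e-\sum_{v\in\mathcal V}(\deg v-1)\,\tfrac12\log\frac1{D_v}.$$

• **Example 3:** equal distortions.

Suppose $\sum_{e\ni v}r_e^2/(1+r_e^2)\le1$ at every vertex. For maximum degree $k+1$ it is enough that $kr_e^2\le1$ on every edge, which is the range up to the Kesten–Stigum threshold [17]. Then (14) holds with $D_v=D$ for *every* $D\in(0,1]$.

Indeed, $\rho_e\le|r_e|$, so $\pi_v\ge0$. For $q_e=\rho_e^2/(1-\rho_e^2)$, the product $q_e(1+q_e)$ is proportional to $D^2$. This gives $D\,dq_e/dD-q_e=\rho_e^2/(1+\rho_e^2)$, and hence $d\lambda_v/dD=-\pi_v/D^2\le0$. Since $\lambda_v=0$ at $D=1$, we have $\lambda_v\ge0$ throughout.

### B. A sufficient condition with blocks of any size

Let $\Gamma$ be a tree covariance with absolute edge correlations $c_e$. Let $\Gamma^{[e]}$ keep the entries $(i,j)$ of $\Gamma$ for which the path from $i$ to $j$ uses $e$, and be zero elsewhere. Define $\mathcal B(\Gamma)$ as the convex hull of two families of symmetric matrices with zero diagonal:

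1. all $B$ such that $B\preceq\Gamma'\preceq\Gamma$ for some diagonal $\Gamma'$;
2. all matrices
$$-\sum_e\Big(\theta_e\frac{1-c_e^2}{1+c_e^2}+(1-\theta_e)\frac{1-c_e}{c_e}\Big)\Gamma^{[e]},$$
where $\theta_e\in[0,1]$ and $\sum_{e\ni v}\big(1-\frac{\theta_e}{1+c_e^2}\big)\le1$ at every vertex $v$.

**Theorem 2.** *Let $\Sigma\succ0$ be arbitrary. Let $\Lambda$ be feasible in (1), with $\Pi$ and $B$ as in (2) and with $\tilde D_{vv}=D_v$ whenever $\Pi_{vv}\neq0$. Suppose (3) holds for a block-diagonal $\Gamma$ whose blocks $\Gamma_k$ are tree covariances, and that the corresponding blocks of $B$ satisfy $B_k\in\mathcal B(\Gamma_k)$. Then $R^{int}_{sum}=R_{sum}=R^{BT}_{sum}$.*

*Proof:* We use the following lemma, proved in Appendix F.

**Lemma 7.** *For a tree source, a product channel and any $B\in\mathcal B(\tilde D)$,*
$$\psi(\tilde D)\ge\operatorname{tr}\big[\Delta(\tilde D)(\tilde D-B)\big].$$

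Consider the decomposition $Y=X+N$ associated with $\Gamma_k$, padded with zeros. On the $k$th block, $N$ is a tree source whose BT distortion matrix is $\Gamma_k$. Given $\mathbf X=\mathbf x$, the transcript is the output of a product channel with input $\mathbf N$. Averaging Lemma 7 over $\mathbf x$ gives
$$\psi(\Gamma_k)\ge\operatorname{tr}\big[\Delta(\Gamma_k)(\Gamma_k-B_k)\big].$$
Sum over $k$ using Lemma 2(c), and then use Lemma 2(b) and $\Gamma-B\succeq0$:
$$\psi(\Gamma)\ge\operatorname{tr}\big[\Delta(\Gamma)(\Gamma-B)\big]\ge\operatorname{tr}\big[\Delta(\tilde D)(\Gamma-B)\big].$$
Lemma 2(b) also gives $\psi(\tilde D)-\psi(\Gamma)\ge\operatorname{tr}[\Delta(\tilde D)(\tilde D-\Gamma)]$. Adding the two inequalities and applying Lemma 2(a),
$$\iota(\mathcal V)\ge\operatorname{tr}\big[\Delta(\tilde D)\,\tilde D\Pi\tilde D\big]=\operatorname{tr}\big[\Pi(\tilde D-M)\big],$$
where $M$ is the error covariance of $E(\mathbf Y|W)$. By (3), $\Pi\succeq0$. The right side is thus at least $-\epsilon\operatorname{tr}\Pi$ if the distortions are at most $D_v+\epsilon$. We conclude as in Theorem 1. ∎

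With blocks of size at most two and only the first family, Theorem 2 is [6, Corollary 1]. The second family makes the result for trees stable.

**Corollary 3.** *Let $(\Sigma^0,D^0)$ be a tree problem for which all the numbers (12) and (13) are positive. Then $R^{int}_{sum}=R_{sum}=R^{BT}_{sum}$ for every $(\Sigma,D)$ in a neighborhood of $(\Sigma^0,D^0)$, whether or not $\Sigma$ is a tree covariance.*

*Proof:* The Jacobian of $(\lambda_v)\mapsto(\tilde D_{vv})$ is $-(\tilde D_{uv}^2)$, which is invertible. So nearby problems have a scheme $\Lambda\succ0$ meeting all constraints with equality, and $\tilde D$ and $B$ vary continuously.

By (20) in Appendix F, $B^0$ is the member of the second family for $\tilde D^0$ with all $\theta_e=1$. We have $(1-c)/c>(1-c^2)/(1+c^2)$ for $0<c<1$, and all $\pi_v$ are positive. Lowering the $\theta_e$ slightly therefore shows that $(1+\epsilon)B^0\in\mathcal B(\tilde D^0)$ for some $\epsilon>0$. The first family contains a neighborhood of $0$ among matrices with zero diagonal. Hence $B^0$ is an interior point of $\mathcal B(\tilde D^0)$ in that space.

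Take $\Gamma=t\tilde D^0$ with $t<1$ close to one. Then $B^0$ is interior to $\mathcal B(\Gamma)=t\,\mathcal B(\tilde D^0)$. Also $B^0\prec\Gamma\prec\tilde D^0$, because $\Pi^0\succ0$. These are open conditions, so Theorem 2 applies to all nearby problems. ∎

## VI. Conclusions

On a Gauss–Markov tree, the BT sum-rate is optimal as soon as the load is at least one at the junctions, and interaction then gives no saving. This covers every non-degraded problem, with the explicit rate (14). The same method extends the approach of [6] from pairs to tree-structured blocks of any size.

We have not treated junctions with load below one. They do occur: the hidden center of three or more positively correlated exchangeable sources is one at low distortion, although tightness is known there from [4]. By Lemmas 4 and 6, tightness on all trees would follow from (11) for pieces whose load is below one except at the leaves. We have proved this only when the weights lie on a path. The full rate region under several constraints is also not addressed here.

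## Appendix A: Proof of Lemma 2

Let $p_C(w|\mathbf x)=E\,p(w|\mathbf x+\mathbf N)$, and let $\nabla_i$ denote the gradient in $\mathbf x_i\in\mathbb R^n$. If $F$ has bounded derivatives of all orders, then $E\,F(\mathbf x+\mathbf N)$ is smooth in $C$ on the closed semidefinite cone, and its differential is obtained by applying $\frac12\sum_{i,j}dC_{ij}\,\nabla_i\cdot\nabla_j$.

In $H(W|\mathbf X)=-E\sum_w(p_C\log p_C)(w|\mathbf X)$, the matrix $C$ enters through $p_C$ and, with the opposite sign, through $\operatorname{cov}(X)=\Sigma-C$. The second derivatives of $p_C$ cancel, leaving
$$\frac2n\,dH(W|\mathbf X)=\operatorname{tr}(G\,dC),\qquad G_{ij}=\frac1nE\sum_w\frac{\nabla_ip_C\cdot\nabla_jp_C}{p_C}(w|\mathbf X).$$
Clearly $G\succeq0$. Put $K=(I-\Gamma\Lambda)^{-1}=I+C\Lambda$. Then $dC=K\,d\Gamma\,K^T$ and $2I(Y;U|X)=-\log|I-\Gamma\Lambda|$. Since $I(\mathbf Y;W|\mathbf X)=H(W|\mathbf X)-H(W|\mathbf Y)$, the function $\psi$ is smooth, $\psi(0)=0$, and
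$$\Delta=K^TGK-\Lambda-\Lambda C\Lambda.\tag{15}$$

*(a)* Gaussian integration by parts gives $E(\mathbf N|\mathbf X,W)=C\,\nabla\log p_C(W|\mathbf X)$. Hence $M=C-CGC$. For $\Gamma\succ0$ we have $K=C\Gamma^{-1}$ and $\Gamma^{-1}-\Gamma^{-1}C\Gamma^{-1}=-\Lambda-\Lambda C\Lambda$. So (a) follows from (15).

*(b)* By continuity, assume $0\prec\Gamma'\preceq\Gamma$. Then $C'\preceq C$, and we may couple the decompositions so that $Y=X'+N'$ with $X$, $X'-X$ and $N'$ independent. Put
$$S=\Gamma'^{-1}-\Gamma^{-1}=C'^{-1}-C^{-1},\qquad Z=C^{-1}N-C'^{-1}N'.$$
The vector $Z$ has covariance $S$ and is uncorrelated with $X$ and $N$. So $\mathbf Z$ is independent of $(\mathbf X,\mathbf Y,W)$. Moreover, $SY+Z=C'^{-1}X'-C^{-1}X$.

With $\hat{\mathbf Y}=E(\mathbf Y|\mathbf X,W)$, the estimate $\Gamma'(\Gamma^{-1}\hat{\mathbf Y}+S\mathbf Y+\mathbf Z)$ is therefore a function of $(\mathbf X,\mathbf X',W)$. Its error is $\Gamma'\big(\Gamma^{-1}(\mathbf Y-\hat{\mathbf Y})-\mathbf Z\big)$. It cannot outperform $E(\mathbf Y|\mathbf X,\mathbf X',W)=E(\mathbf Y|\mathbf X',W)$, so
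$$\Gamma'^{-1}M'\Gamma'^{-1}\preceq\Gamma^{-1}M\Gamma^{-1}+S .$$
By (a), this is the claim.

*(c)* Here $C$ and $K$ are block-diagonal, and $p_C=\prod_kp_k$, where $p_k$ depends only on $w$ and the $k$th block of $\mathbf x$. For $i,j$ in different blocks,
$$\sum_w\frac{\nabla_ip_C\cdot\nabla_jp_C}{p_C}=\nabla_i\cdot\nabla_j\sum_wp_C=0 .$$
For $i,j$ in block $k$,
$$G_{ij}=\frac1nE\sum_w\frac{\nabla_ip_k\cdot\nabla_jp_k}{p_k}\prod_{l\ne k}p_l .$$
Each $p_l$ with $l\neq k$ is an average over the noise of block $l$. Absorbing these noises into $\mathbf X$ turns the expression into the one for $\Gamma_k$. Now (15) gives the statements about $\Delta$. Integrating along $s\Gamma$, $0\le s\le1$, gives the additivity of $\psi$.

*(d)* If $\Lambda z=0$, then $Kz=z$ and $z^T\Delta z=z^TGz\ge0$. If $v$ is hidden, then $\lambda_v=0$ and $\nabla_vp_C=0$. ∎

## Appendix B: Proof of Lemma 3

Multiplying the sources by nonzero constants does not affect (7). We may therefore assume that
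$$\tilde D_{ij}=\min(t_i,t_j),\qquad t_i=\rho_{1i}^{-2},\qquad 1=t_1<\dots<t_m=T .$$
Let $\mathbf 1$ be the all-ones vector. For $0\le s\le1$, the matrix $\tilde D-s\mathbf 1\mathbf 1^T$ is the covariance, at the times $t_i$, of a Brownian motion started from zero at time $s$. Condition this motion on its value at time
$$x=T-s(T-1).$$
The conditional covariance is $L_s+R_s$. Here $L_s$ belongs to a bridge on $[s,x]$ and $R_s$ to a motion started at $x$. For $t_i\le t_j$ and $s<1$,
$$(L_s)_{ij}=\frac{(t_i-s)(x-t_j)^+}{x-s},\qquad(R_s)_{ij}=(t_i-x)^+ .$$
These matrices are supported on disjoint blocks, and $L_s+R_s\preceq\tilde D-s\mathbf 1\mathbf 1^T$. They are continuous and piecewise smooth in $s$, with
$$L_0=\operatorname{cov}(Y|Y_m,U),\qquad R_1=\operatorname{cov}(Y|Y_1,U)=\tilde D-\mathbf 1\mathbf 1^T,\qquad L_1=R_0=0 .$$

Let $\mathbf 1_<$ and $\mathbf 1_>$ be the indicator vectors of $\{t_i<x\}$ and $\{t_i>x\}$. Let $\ell_i=(t_i-s)/(x-s)$ for $t_i<x$, and $\ell_i=0$ otherwise. For all but finitely many $s\in(0,1)$,
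$$\frac{dR_s}{ds}=(T-1)\,\mathbf 1_>\mathbf 1_>^T,$$
$$-\frac{dL_s}{ds}=(\mathbf 1_<-\ell)(\mathbf 1_<-\ell)^T+(T-1)\,\ell\ell^T=\frac{T-1}{T}\,\mathbf 1_<\mathbf 1_<^T+T\,zz^T,$$
where $z=\ell-\mathbf 1_</T$.

Since $x-s=T(1-s)$, we have $\ell_1=1/T$ and so $z_1=0$. Since $t_m>x$, also $z_m=0$. Thus $\Lambda z=0$, and $z^T\Delta(L_s)z\ge0$ by Lemma 2(d). Using (6) and parts (b) and (c) of Lemma 2,
$$\begin{aligned}
\iota(1)&=\int_0^1\mathbf 1^T\Delta(\tilde D-s\mathbf 1\mathbf 1^T)\,\mathbf 1\,ds\\
&\le\int_0^1\Big(\mathbf 1_<^T\Delta(L_s)\mathbf 1_<+\mathbf 1_>^T\Delta(R_s)\mathbf 1_>\Big)ds\\
&\le\int_0^1\Big(-\frac{T}{T-1}\frac{d\psi(L_s)}{ds}+\frac1{T-1}\frac{d\psi(R_s)}{ds}\Big)ds\\
&=\frac{T}{T-1}\big(\iota(\mathcal V)-\iota(m)\big)+\frac1{T-1}\big(\iota(\mathcal V)-\iota(1)\big).
\end{aligned}$$
Rearranging gives $\iota(1)+\iota(m)\le(1+1/T)\,\iota(\mathcal V)$, which is (7). ∎

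## Appendix C: Proof of Lemma 4

We first describe *restriction* to a subtree $S$. Given $\mathbf Y_S$, the components of $\mathcal V\setminus S$ are independent, and each depends only on the vertex of $S$ to which it is attached. Averaging (5) over them shows that the channel from $\mathbf Y_S$ to $W$ is a product channel, provided the attachment vertices are regarded as observed.

Similarly, $\tilde D_S^{-1}-\Sigma_S^{-1}$ is diagonal and positive semidefinite. It differs from $\Lambda_S$ only at vertices to which a component with an active encoder is attached. It is thus a BT scheme for $Y_S$ with distortion matrix $\tilde D_S$. Restriction leaves $\iota$ unchanged on subsets of $S$.

Now restrict to the two subtrees $S_1$ and $S_2$. In $S_1$, give $z$ the weight
$$\pi_z^{(1)}=\sum_{v\in S_2}\pi_v\rho_{zv}^2,$$
and symmetrically in $S_2$. Since correlations multiply along paths, all loads are unchanged. Every junction of a subtree other than $z$ is a junction of the original tree. As $\eta(z)=1$, conditions (8) and (10) are inherited. Furthermore,
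$$\pi_z^{(1)}+\pi_z^{(2)}=\pi_z+\eta(z)=\pi_z+1 .$$

By (5), the sources remain Markov on the tree given $W$, as they do given $U$. Decomposing the differential entropies accordingly yields
$$\iota(\mathcal V)=\iota(S_1)+\iota(S_2)-\iota(z).\tag{16}$$
Hence $\mathcal J=\mathcal J_1+\mathcal J_2$. ∎

## Appendix D: Proof of Lemma 5

We begin with an observation, valid for any weights that have no junction and load at most one at all vertices:
$$\eta(v)=1\ \Longrightarrow\ \pi_v>0.\tag{17}$$
Suppose instead that $\pi_v=0$. Then $1=\eta(v)=\alpha+\beta$, where $\alpha\ge\beta\ge0$ are the contributions of at most two branches at $v$. The neighbor $u$ of $v$ in the first branch has load $\alpha\rho_{uv}^{-2}+\beta\rho_{uv}^2>1$, a contradiction.

If all weights vanish, then $\Lambda=0$ by (8), and $\mathcal J=\frac2nI(\mathbf Y;W)\ge0$. Otherwise, since there is no junction, the vertices of positive weight lie on a path $P$. By (8) and (17), $P$ contains all active encoders. Hence
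$$\iota(\mathcal V)-\iota(P)=\tfrac2nI(\mathbf Y;W|\mathbf Y_P)\ge0,$$
and restriction to $P$ changes no $\lambda_v$. So we may assume that the tree is a path, with $m$ vertices.

The weight vectors $\pi\ge0$ with $\eta\le1$ at all vertices and $\eta=1$ at all active encoders form a bounded polytope. The function $\mathcal J$ is affine on it, so it suffices to treat an extreme point. There at least $m$ constraints are tight:
$$\#\{v:\pi_v=0\}+\#\{v:\eta(v)=1\}\ge m .$$
The two sets are disjoint by (17). Hence the support of $\pi$ is exactly $Z=\{v:\eta(v)=1\}$. The case $Z=\emptyset$ was treated above.

Split the path at the vertices of $Z$, using Lemma 4. Two kinds of segment arise.

- A segment between consecutive vertices $u,v$ of $Z$ has zero weights and zero $\lambda$ in its interior. Unit load at both ends forces both end weights to equal $1/(1+\rho_{uv}^2)$. Its $\mathcal J$ is nonnegative by Lemma 3.
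- A segment $S$ with a single vertex $z\in Z$ has weight one at $z$, and zero weights and zero $\lambda$ elsewhere. Its $\mathcal J$ equals $\frac2nI(\mathbf Y_S;W|\mathbf Y_z)\ge0$.

Summing over the segments proves the lemma. ∎

## Appendix E: Proof of Lemma 6

By (8), every vertex is hidden or has unit load. With Lemma 2(d), this gives
$$(\eta(v)-1)\,\Delta_{vv}(0)=0\quad\text{for all }v.\tag{18}$$
If all vertices are hidden, then $\iota\equiv0$ and there is nothing to prove. Otherwise root the tree at a vertex $o$ with $\eta(o)=1$. Rescale the sources so that $\tilde D_{uv}=\rho_{uv}$.

Fix an edge, and let $x$ run along it by arc length, away from $o$. Let $\mathcal V^+$ be the vertices beyond this edge and $\mathcal V^-$ the rest. Let $b^\pm$ have entries $\rho_{xv}$ on $\mathcal V^\pm$ and zeros elsewhere, and put $a=b^++b^-$. The BT distortion matrix given a variable inserted at $x$ is
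$$\tilde D-aa^T=\Gamma^++\Gamma^-,$$
with $\Gamma^\pm$ supported on $\mathcal V^\pm$. Define
$$u=\psi(\tilde D)-\psi(\Gamma^+)-\psi(\Gamma^-),\qquad g^\pm=(b^\pm)^T\Delta(\Gamma^\pm)\,b^\pm,\qquad\eta^\pm=\sum_{v\in\mathcal V^\pm}\pi_v\rho_{xv}^2 .$$
At a vertex $v$ we have $u=\iota(v)$, by (6) and Lemma 2(c).

Primes denote derivatives in $x$. We have $(b^\pm)'=\pm b^\pm/2$, $(\Gamma^\pm)'=\mp b^\pm(b^\pm)^T$ and $(\eta^\pm)'=\pm\eta^\pm$. Since $\Gamma^+$ decreases with $x$, Lemma 2(b) gives
$$u'=g^+-g^-,\qquad(g^+)'\ge g^+ .$$
Parts (b) and (c) of Lemma 2 also give
$$u=\int_0^1a^T\Delta(\tilde D-s\,aa^T)\,a\,ds\ \le\ g^++g^- .$$
These two inequalities play the roles of Stam's convolution inequality and of the logarithmic Sobolev inequality [15].

Consider
$$\Theta=\psi(\Gamma^+)-\sum_{v\in\mathcal V^+}\pi_v\,\iota(v)+\eta^+u-(\eta-1)\,g^+ .$$
Using $\eta=\eta^++\eta^-\ge1$,
$$\begin{aligned}
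\Theta'&=-g^++\eta^+u+\eta^+(g^+-g^-)-(\eta^+-\eta^-)g^+-(\eta-1)(g^+)'\\
&\le\eta^+(u-g^+-g^-)\ \le\ 0 .
\end{aligned}$$
So $\Theta$ is nonincreasing along every edge.

Let $v\ne o$, and index by $c$ the values at $v$ on the edges leading to its children. On the edge entering $v$, Lemma 2(c) gives, at $x=v$,
$$\psi(\Gamma^+)=\sum_c\psi(\Gamma_c^+),\qquad g^+=\Delta_{vv}(0)+\sum_cg_c^+,\qquad\eta^+=\pi_v+\sum_c\eta_c^+ .$$
With (18), this shows that $\Theta=\sum_c\Theta_c$ at $v$. In particular $\Theta=0$ at every leaf other than $o$. Induction from the leaves gives $\Theta\ge0$ everywhere.

Finally, at the root, where $\eta(o)=1$,
$$0\le\sum_c\Theta_c=\iota(\mathcal V)-\iota(o)-\sum_{v\ne o}\pi_v\,\iota(v)+(1-\pi_o)\,\iota(o)=\mathcal J .\qquad∎$$

## Appendix F: Proof of Lemma 7

The inequality is affine in $B$, so we treat the two families separately. Write $\Delta=\Delta(\tilde D)=\tilde D^{-1}(\tilde D-M)\tilde D^{-1}$.

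*First family.* We have $\Gamma'\succeq0$ because $B$ has zero diagonal, and $\Delta(\Gamma')$ is diagonal by Lemma 2(c). By Lemma 2(b),
$$\psi(\Gamma')\ge\operatorname{tr}[\Delta(\Gamma')\Gamma']=\operatorname{tr}[\Delta(\Gamma')(\Gamma'-B)]\ge\operatorname{tr}[\Delta\,(\Gamma'-B)].$$
Adding $\psi(\tilde D)-\psi(\Gamma')\ge\operatorname{tr}[\Delta\,(\tilde D-\Gamma')]$ gives the claim. This is essentially the argument of [5].

*Second family.* For a subtree $S$, let $H_S$ be the regression matrix of $Y$ on $Y_S$ under the covariance $\tilde D$. Put
$$A_S=H_S\tilde D_SH_S^T,\qquad\xi(S)=\iota(S)-\operatorname{tr}(\Delta A_S).$$
We must show that $\xi(\mathcal V)\ge-\operatorname{tr}(\Delta B)$.

We have $H_S^T\Delta H_S=\tilde D_S^{-1}(\tilde D_S-M_S)\tilde D_S^{-1}$. By Lemma 2(a), this is the gradient at $\tilde D_S$ for the restriction to $S$. For a single vertex,
$$\xi(v)\ge\log\frac{\tilde D_{vv}}{M_{vv}}-1+\frac{M_{vv}}{\tilde D_{vv}}\ge0 .$$

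The inverse of a tree covariance is the sum of the inverses of its edge submatrices, minus $\deg v-1$ times the inverse of each diagonal entry, all padded with zeros. Multiplying by $\tilde D$ on both sides gives the first identity below. The second is a $2\times2$ computation on the edge $e=uv$, conjugated by $H_e$:
$$\tilde D=\sum_eA_e-\sum_v(\deg v-1)A_v,\qquad\frac{A_u+A_v}{1+\rho_e^2}-A_e=\frac{1-\rho_e^2}{1+\rho_e^2}\,\tilde D^{[e]}.\tag{19}$$
With $\pi_v$ as in (13), these imply
$$\tilde D-\sum_v\pi_vA_v=-\sum_e\frac{1-\rho_e^2}{1+\rho_e^2}\,\tilde D^{[e]}.\tag{20}$$
The left side has the form (2) and the right side has zero diagonal. So (20) is the matrix defined in (2), as used in Corollary 3.

On each edge we have two inequalities:
$$\xi(e)\ge\frac{\xi(u)+\xi(v)}{1+\rho_e^2}+\frac{1-\rho_e^2}{1+\rho_e^2}\operatorname{tr}(\Delta\tilde D^{[e]}),\qquad\xi(e)\ge\frac{1-\rho_e}{\rho_e}\operatorname{tr}(\Delta\tilde D^{[e]}).$$
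The first is Lemma 3 for the restriction to $e$, combined with (19). The second is the first-family inequality for that restriction, with $\Gamma'=(1-\rho_e)\operatorname{diag}(\tilde D_{uu},\tilde D_{vv})$.

By (16) and (19),
$$\xi(\mathcal V)=\sum_e\xi(e)-\sum_v(\deg v-1)\,\xi(v).$$
Insert the two edge inequalities with weights $\theta_e$ and $1-\theta_e$. This gives
$$\xi(\mathcal V)\ge\sum_v\Big(1-\sum_{e\ni v}\Big(1-\frac{\theta_e}{1+\rho_e^2}\Big)\Big)\xi(v)-\operatorname{tr}(\Delta B)\ \ge\ -\operatorname{tr}(\Delta B).\qquad∎$$
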